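# RLBWT Construction in Optimal Time and BWT-runs Bounded Space for All Strings, in One Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The run-length Burrows–Wheeler transform (RLBWT) represents a string of length $n$ by the $r$ runs of its BWT. The fastest known construction in $O(r)$ words of working space, r-comp, takes $O(n+r\log r)$ time. This is superlinear when $r$ is large, and it does not exploit the fact that a machine word holds several symbols. We present *r-scan*, a deterministic algorithm that reads a packed string over an alphabet of size $\sigma\le n^{O(1)}$ once and builds its RLBWT in $O(n/\log_\sigma n+r)$ time and $O(r)$ words. The time is that of reading the input and writing the output, and the space is that of the output. No assumption on $r$ is needed. In particular, every RLBWT can be built in $O(n)$ time and $O(r\log n)$ bits.

## 1 Introduction

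Collections of genomes and of versioned documents are often far larger than main memory, although they compress very well. The run-length encoding of the Burrows–Wheeler transform [5] is a standard representation for such data and the basis of several indexes. To be useful at this scale, it has to be built within the space of the compressed data.

Nishimoto, Kanda, and Tabei [18] did so with r-comp, which scans the string from right to left in $O(n+r\log r)$ time and $O(r)$ words. Two gaps remain. The bound is linear only for $r=O(n/\log n)$. Moreover, the input occupies only $O(n/\log_\sigma n)$ words, so even linear time is not optimal for small alphabets.

**Contribution.** We close both gaps.

**Theorem 1.** *Let $T$ be a packed string of known length $n$ over an integer alphabet of size $\sigma\le n^{O(1)}$, and let $r$ be the number of runs in its BWT. The RLBWT of $T$ can be computed deterministically, in one right-to-left pass, in $O(n/\log_\sigma n+r)$ time and $O(r)$ words of working space.*

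Both bounds are optimal on every input when the output is stored as $r$ pairs. The BWT determines $T$, so a correct algorithm must inspect every symbol except the end marker, and it must write $r$ pairs.

The algorithm has two stages. While there are few runs, we predict the input from a lexicographic neighbor of the current suffix, and we show that there are only $O(\sqrt{nr})$ mispredictions. Once there are enough runs to pay for lookup tables, we store the BWT only at sampled positions, called anchors, and insert $\Theta(r)$ words of input at a time. We choose new anchors for every block and convert the stored data in time linear in its size. This conversion is what allows a single deterministic pass.

Unlike r-comp, r-scan needs $n$ in advance and does not keep the RLBWT up to date after every symbol.

## 2 Related work

Table 1 lists the relevant bounds, with $N=n/\log_\sigma n$.

| Method | Time | Working space (words) |
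|---|---|---|
| Belazzougui et al. [2], Munro et al. [17] | $O(n)$ | $O(N)$ |
| Kempa [14] | $O(N+r\,\mathrm{polylog}\,n)$ | $O(N+r\,\mathrm{polylog}\,n)$ |
| Kempa and Kociumaka [15] | $O(n\log\sigma/\sqrt{\log n})$ | $O(N)$ |
| Policriti and Prezza [22], Ohno et al. [20] | $O(n\log r)$ | $O(r)$ |
| r-comp [18] | $O(n+r\log r)$ | $O(r)$ |
| **r-scan (this paper)** | $O(N+r)$ | $O(r)$ |

*Table 1: Algorithms that construct the RLBWT from the string.*

The first three rows need space proportional to the uncompressed input. Other methods work through a parse of the string [3, 7] or through LZ77 [16], and do not guarantee $O(r)$ words. More recently, Brown et al. [4] removed an $r\log r$ term from the construction of move structures, and I and Köppl [12] computed suffix-array and LCP samples in $O(r\log^4 n)$ time and $O(r)$ words. Both start from a finished RLBWT.

We use several known ideas.

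- Our anchors are a variant of the synchronizing sets of Kempa and Kociumaka [15]. The ordering of periodic suffixes and the recovery of the BWT from a wavelet tree are also theirs. Versions for compressed inputs appear in [16].
- Blockwise insertion of suffixes follows [10, 11], and running many backward searches in lockstep follows [17].
- Lemma 11 counts changes of preferred children, as in tango trees [6].
- Lemma 4 uses accelerated Rauzy induction [23, 24]. Polynomial-time algorithms of this kind are known [1, 8, 9, 12]. We include a proof for the form and space bound that we need.

Section 3 fixes notation, and Section 4 defines anchors. Sections 5 and 6 develop the two stages. Section 7 assembles and analyzes the algorithm.

## 3 Preliminaries

**Basic notation.** The string $T[1..n]$ is over $\{0,\dots,\sigma-1\}$, where we may assume that $\sigma\ge4$ is a power of two. Its last symbol $\#=0$ occurs nowhere else. We use a word RAM with $\Theta(\log n)$-bit words, multiplication, and division. Let $\lambda=\lceil\log n\rceil$, and note that $n/\lambda=O(N)$.

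We fix a sufficiently small constant $\varepsilon\in(0,1/4]$, then a sufficiently large constant $C$, and put $\tau=\lfloor\log n/(C\log\sigma)\rfloor$. If $\tau\ge3$, a quantity is *small* if it is $\sigma^{O(\tau)}\lambda^{O(1)}$ with absolute constants in the exponents. The constant $C$ is chosen so that all small quantities below are $O(n^\varepsilon)$. If $\tau<3$, we call the alphabet *large* and reset $\tau=1$. In both cases $n/\tau=O(N)$.

Radix sort orders $m$ keys of $O(\log n)$ bits in $O(m+n^{\varepsilon/2})$ time and space.

**BWT, LF function, and RLBWT.** Let $S$ be a string ending in a unique smallest symbol. The *row* of a suffix is its lexicographic rank. The BWT $L$ lists, row by row, the symbol that cyclically precedes each suffix. The RLBWT is its run-length encoding, and $r(S)$ is its number of runs. Comparing pairs lexicographically, put
$$\mathrm{step}(c,g)=|\{q:(L[q],q)\le(c,g)\}|,\qquad \mathrm{LF}(q)=\mathrm{step}(L[q],q).$$
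LF maps the row of a suffix to the row of the next longer suffix, and the row of $S$ to row 1. If $g$ suffixes are smaller than a string $Y$ and $c$ is not the end marker, then $\mathrm{step}(c,g)$ suffixes are smaller than $cY$.

**Lemma 2.** *If $S'$ is a suffix of $S$, then $r(S')-2\le r(S)\le r(S')+2(|S|-|S'|)$. One symbol can be prepended to an RLBWT in time linear in its size.*

*Proof.* Prepending $c$ replaces the end marker by $c$ and inserts a new end marker, at a row given by $\mathrm{step}$. This adds at most two runs. The BWT of $S'$ without its end marker is a subsequence of the BWT of $S$. ∎

**Interval exchanges.** An *interval exchange* is a permutation $\pi$ of $[1,m]$, $m\le n$, together with a partition into $\rho$ intervals, the *pieces*, on each of which $\pi$ is a translation. LF is an example, with the runs as pieces.

**Lemma 3** (move structure [19, 4]). *Given the pieces, their images, and the order of the images, one can split the pieces into $O(\rho)$ subpieces in $O(\rho)$ time and space so that, from $x$ and its subpiece, $\pi(x)$ and its subpiece are found in $O(1)$ time.*

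**Lemma 4.** *Given a point $x$, an integer $k\le n$, and an interval $J$, we can compute $\pi^k(x)$ and $|\{0\le j<k:\pi^j(x)\in J\}|$ in $(\rho\lambda)^{O(1)}$ time and $O(\rho)$ words.*

*Proof.* See Appendix A. ∎

## 4 Anchors

Let $\tau\ge3$. In any string, the *window* $W_i$ and the *context* of position $i$ are the substrings of lengths $\tau$ and $2\tau$ starting at $i$. Thus the context contains $W_i,\dots,W_{i+\tau}$. A window is *periodic* if it has a period at most $\tau/3$.

Fix a total order on all strings of length $\tau$. Position $i$ is an *anchor* if either

1. exactly one of $W_i,W_{i+1}$ is periodic, or
2. $W_i,\dots,W_{i+\tau}$ are all aperiodic and their minimum equals $W_i$ or $W_{i+\tau}$.

This depends only on the context of $i$, so we also speak of anchor contexts.

**Lemma 5.** *(a) If $[x,y)$ contains no anchor, then $W_x,\dots,W_y$ are all periodic or all aperiodic. In the first case they have the same smallest period, which is a period of the string they cover. In the second case $y-x<2\tau-1$.*

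*(b) Under a uniformly random order, any $\ell$ consecutive positions contain $O(1+\ell/\tau)$ anchors in expectation.*

*Proof.* Two periodic windows at distance at most $\tau/3$ overlap in at least $2\tau/3$ symbols. By the Fine–Wilf theorem they have the same smallest period, and so does every window between them.

(a) The dichotomy follows from condition 1, and the periodic case from the observation above. Suppose that $W_x,\dots,W_{x+2\tau-1}$ are aperiodic, with minimum at $z$. Then $z$ is an anchor if $z<x+\tau$, and $z-\tau$ is an anchor otherwise.

(b) By the observation, a stretch of aperiodic windows between two periodic ones has length at least $\lfloor\tau/3\rfloor$. This bounds the anchors of the first kind. Equal windows at distance at most $\tau/3$ are periodic. Hence $\tau+1$ consecutive aperiodic windows include more than $\tau/3$ distinct ones, and condition 2 holds with probability at most $6/\tau$. ∎

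**Lemma 6.** *Consider a list of $M$ contexts with $O(1)$ nonnegative integer weight functions $\mu_t$ and integer budgets $U_t\ge1$, all bounded by $n^{O(1)}$. Suppose that under a random order the anchor entries have expected $\mu_t$-weight $O(U_t)$ for every $t$. Then we can mark the anchor entries of one order that meets all these bounds. This takes $(M\tau)^{O(1)}$ time and list accesses, and $O(M+\log n)$ bits.*

*Proof.* It suffices to do no worse than the expectation for the single weight $\sum_t\mu_t\prod_{t'\ne t}U_{t'}$. We choose the windows from the smallest upward.

An entry is *settled* once it contains a periodic window or a chosen window. Later choices do not affect whether it is an anchor. An unsettled entry becomes an anchor with conditional probability $a/d$, where $d$ is its number of distinct windows and $a\in\{1,2\}$ is the number of distinct windows among its first and last.

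We try every window of an unsettled entry as the next choice, and keep the one minimizing the conditional expectation. The current expectation is the average over these candidates, so it never increases. Each choice settles an entry. We store two bits per entry. Scaling by $\mathrm{lcm}(1,\dots,\tau+1)=2^{O(\tau)}$ makes the arithmetic exact. ∎

## 5 Construction for few runs

The first stage uses no large lookup tables, since $r$ may be constant.

### 5.1 Decoding an orbit

**Lemma 7.** *Let $\pi$ be an interval exchange with $\rho$ pieces, each labeled by a symbol. For $k\le n$, the labels of $x,\pi(x),\dots,\pi^{k-1}(x)$ can be streamed in packed form in $O(k/\tau)+(\rho\lambda)^{O(1)}$ time and $O(\rho)$ words.*

*Proof.* For a large alphabet, use Lemma 3. Otherwise, define the context of a point as the first $2\tau$ labels on its orbit.

Cut the domain before every point $\pi^{-j}(u)$, where $u$ is the first point of a piece and $0\le j<2\tau$. The context is constant on each resulting *cell*. We do not store the cells, but recompute them on demand from the $M=2\tau\rho$ pairs $(u,j)$.

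Apply Lemma 6 to the contexts of these $M$ points, with two weights. The first is 1. The second is the number of visits of our $k$ points to the cell, computed by Lemma 4 and assigned to one pair per cell. By Lemma 5(b), the budgets $\rho$ and $\lceil k/\tau\rceil$ are valid. The $O(M+\log n)$ bits fit in $O(\rho)$ words. Hence the set $U$ of points with anchor contexts consists of $O(\rho)$ cells and is visited $O(1+k/\tau)$ times.

Call a point *special* if it starts a piece, starts a cell of $U$, or directly follows a cell of $U$. For each special $u$, cut $U$ before $u$ if $u\in U$. Also cut before the first point of $U$ among $\pi^{-1}(u),\pi^{-2}(u),\dots$, if there is one.

Suppose $y-1,y\in U$ are not separated. Then the orbit of $y$ meets no special point up to and including its return to $U$. So $y-1$ travels beside it, with the same labels and the same return time. The first-return map on $U$, with $U$ renumbered consecutively, is therefore an interval exchange with $O(\rho)$ pieces. All hitting times needed to build it are found by binary search with Lemma 4.

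By Lemma 5(a), the labels read until the return form either a string shorter than $2\tau$, or one symbol followed by a string with period at most $\tau/3$. The same holds before the first visit to $U$. Such a string is described in $O(1)$ words and emitted at $\Omega(\tau)$ symbols per step. We store one description per piece and iterate the first-return map with Lemma 3. ∎

### 5.2 Copy phases

Let the current suffix $S$ have length $t$ and row $e$, and let $L$ be its BWT. Let $q=e\pm1$ be the row of a neighbor, of length $t-\Delta$. The *prediction* of $q$ is the infinite string that repeats, in this order, the symbols preceding the suffixes of lengths $t-\Delta,\dots,t-1$.

**Lemma 8.** *Let $\rho=r(S)$. The first $k\le n$ predicted symbols can be streamed in $O(k/\tau)+(\rho\lambda)^{O(1)}$ time. If the next $\kappa$ input symbols agree with the prediction, they can be prepended in $(\rho\lambda)^{O(1)}$ time, giving at most $\rho+2$ runs. Both operations use $O(\rho)$ words.*

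*Proof.* Let $L'$ be $L$ with entries $e$ and $q$ swapped. Let $\pi$ be LF with its values at $e$ and $q$ swapped, labeled by $L'$. Then $z_j=\pi^j(e)$ is the row of the suffix whose length lies in $(t-\Delta,t]$ and is congruent to $t+j$ modulo $\Delta$. The labels $L'[z_j]$ spell the prediction, so Lemma 7 applies.

Write $S_j$ for the suffix of $T$ of length $t+j$. If two suffixes are adjacent and are preceded by the same symbol, their extensions are adjacent in the same order. By induction, for $j\le\kappa$, the suffix $S_j$ is inserted next to $S_{j-\Delta}$, always on the same side.

Consider the BWT with $\#$ deleted. Step $j$, for $0\le j<\kappa$, inserts a symbol next to the equal symbol in the row of $S_{j-\Delta}$. By induction, this lengthens the run containing $L'[z_j]$. Lemma 4 thus gives the growth of every run.

Each new suffix $S_j$ lies directly after old row $z_j$ if $q=e-1$, and directly before it if $q=e+1$. Within one gap, longer suffixes are farther from $z_j$. The new row of $\#$ is therefore
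$$z_\kappa+|\{1\le j\le\kappa:z_j\le z_\kappa\}|$$
if $q=e-1$, and the same with $z_j<z_\kappa$ if $q=e+1$. Lemma 4 computes it. ∎

Let $k=\lceil n^{1/3}\rceil$. A *phase* compares the input with the predictions of both neighbors, in lockstep, for at most $k$ symbols. It prepends the longer match by Lemma 8 and one more symbol by Lemma 2. The first stage starts from $S=\#$ and runs phases while $r(S)\le n^\varepsilon$ and input remains.

**Lemma 9.** *The first stage takes $O(N)$ time and $O(r)$ words. It ends with the RLBWT of a suffix $S^*$ such that $S^*=T$ or $n^\varepsilon<r(S^*)\le n^\varepsilon+4$.*

*Proof.* The space bound and the bound on $r(S^*)$ follow from Lemmas 2 and 8. For small enough $\varepsilon$, a phase takes $O(k/\tau)$ time. It suffices to show that there are $O(n/k)$ phases.

Put $G=\lceil\sqrt{n/r(S^*)}\rceil$ and divide the rows of $S^*$ into groups of $G$ consecutive rows. Call a length *bad* if its suffix is the shortest in its group, or if the BWT of $S^*$ is not constant within distance $G$ of its row. There are $O(n/G+G\,r(S^*))=O(\sqrt{n\,r(S^*)})=O(n/k)$ bad lengths.

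Consider a phase, not the last, that starts at length $t$ and matches $\kappa<k$ symbols. Suppose no length in $[t,t+\kappa]$ is bad. Then a shorter suffix lies within $G$ rows of the suffix of length $t$, so one of its two current neighbors does too. The two rows lie in one run of the BWT of $S^*$. They therefore have the same symbol, and LF preserves their distance. Repeating this argument shows that the neighbor predicts $\kappa+1$ symbols correctly, a contradiction.

The ranges $[t,t+\kappa]$ of different phases are disjoint, and at most $n/k$ phases match $k$ symbols. ∎

## 6 Anchor table

In the second stage $n^\varepsilon=O(r)$, so small lookup tables are affordable. We use them freely for operations on strings of length $O(\tau)$. Until Section 6.4 we assume $\tau\ge3$.

### 6.1 Phrases and keys

Let $S=T[s..n]$, indexed as in $T$. Put $S[s-1]=\#$ and $S[x]=1$ for $x>n$. This padding does not affect the order of suffixes.

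The *rule* of an order is the set of its anchor contexts together with all contexts starting with $\#$. The union of two such sets is also called a rule. For a rule $A$, the $A$-anchors are the positions in $[s-1,n]$ whose contexts belong to $A$. They include $s-1$ and $n$.

For consecutive anchors $i<j$, the *phrase* of $j$ is $S[i..j-1]$. By Lemma 5(a) it is of one of two kinds.

- It is *short* if $W_{i+1},\dots,W_j$ are aperiodic. Then $j-i<2\tau$.
- It is *periodic* if these windows are periodic, with smallest period $p$. Since $W_n$ is aperiodic, $j$ satisfies condition 1, so $S[j+\tau]\ne S[j+\tau-p]$. The *type* of the phrase is *falling* if $S[j+\tau]$ is the smaller of these symbols, and *rising* otherwise.

A position $x\ge s$ with a periodic window is an anchor exactly when $W_{x+1}$ is aperiodic. Periodic phrases are therefore the same under all rules.

The *head* of a position $x$ is $S[x..x+6\tau-1]$. The *record* of an anchor $j\ge s$ consists of its head and its phrase. It fits in $O(1)$ words, because a periodic phrase is determined by its first symbol, its length, and the head. The *$A$-table* is the run-length encoded list of records in suffix order. Its runs are called *items*, and their lengths are called *weights*.

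The *key* of an anchor $i\ge s$, with next anchor $j$, is the pair (head of $i$, $\delta$). Here $\delta=0$ if $i=n$ or the phrase $S[i..j-1]$ is short. Otherwise $\delta=j-i$ if the phrase is falling, and $\delta=2n-(j-i)$ if it is rising. The *parse* is the string of keys in text order. Its last key is unique and smallest.

**Lemma 10.** *For every rule, the following hold.*

*(a) Suffixes of the parse are ordered as the suffixes of $S$ at their anchors.*

*(b) The table has $O(r(S)+n^\varepsilon)$ items.*

*(c) The table and the RLBWT of the parse can be converted into each other in $O(r(S)+n^\varepsilon)$ time, if the phrase of the first anchor in $[s,n]$ is stored separately.*

*Proof.* (a) It suffices to show that different keys are ordered as their suffixes, and that equal keys start equal phrases. Different heads are ordered correctly. Equal heads agree on the kind of phrase and determine a short phrase completely.

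Two periodic phrases with equal heads follow the same periodic string until one breaks the period. The one that breaks first is smaller exactly when it is falling. If both break together, falling is smaller than rising. This is the order of $\delta$. Equal $\delta$ implies equal length, and hence equal phrases.

(b) The number of heads is small. Take anchors that are consecutive in suffix order, with equal heads and different phrases. They occupy adjacent rows, since every suffix between them is also an anchor.

Extend both to the left until their preceding symbols differ. They stay adjacent and reach a run boundary of the BWT. No anchor is reached on the way, as otherwise the phrases would be equal. Thus the boundary determines the original anchors, and there are at most $r(S)$ such pairs.

(c) The record of $j$ determines the preceding key, and that key together with the head of $j$ determines the record. Sorting the BWT of the parse by key gives the heads of its rows. ∎

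Let $x\ge s$ be an anchor or a position with an aperiodic window. Let $j$ be the first anchor at or after $x$. The *class* of $x$ is the string $S[x..j+4\tau-1]$, which is a prefix of the head of $x$. It determines the contexts of $x,\dots,j$, so a suffix starts with a class $v$ exactly when its class is $v$. Consequently:

> (K) Classes occupy disjoint intervals of rows, in lexicographic order. Within a class, positions are ordered as their next anchors.

### 6.2 From the table to the RLBWT

**Lemma 11.** *Consider a forest of small size and height at most $\lambda$, and a sequence of $m$ leaves with positive integer weights of sum $W\le n$. For an internal node $v$, form the string $D_v$ as follows: for each leaf of the sequence below $v$, in order, write the child of $v$ leading to it as many times as its weight. If all $D_v$ together have $\rho$ runs, their run-length encodings can be computed in $O(m+\rho+n^\varepsilon+W/\lambda)$ time and $O(m+\rho+n^\varepsilon)$ words.*

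*Proof.* See Appendix B.1. ∎

We apply this to the strings $S[x..j+4\tau-1]$, $i\le x\le j$, over all short phrases $S[i..j-1]$. The strings with $x=j$ are the roots, and the parent of any other string is obtained by dropping its first symbol. The strings with $x=i$ are the leaves. They cannot also be internal, since they are not roots and start with an anchor context.

The items with short phrases, in table order, give the sequence of weighted leaves. By (K), $D_v$ is the part of the BWT belonging to class $v$. These parts cover all rows with aperiodic windows and have $O(r(S)+n^\varepsilon)$ runs in total.

**Lemma 12.** *From the table, the RLBWT of $S$ can be computed in $O(r(S)+n/\lambda)$ time and $O(r(S)+n^\varepsilon)$ words. The number of runs of every $D_v$ can be computed in $O(r(S)+n^\varepsilon)$ time. If $\rho$ is the sum of these numbers plus the number of items, then $\rho+n^\varepsilon=\Theta(r(S)+n^\varepsilon)$.*

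*Proof.* Lemma 11 gives the strings $D_v$. Appendix B.2 computes, within the stated bounds, the part of the BWT belonging to each periodic window. We concatenate all parts in lexicographic order.

The numbers of runs do not depend on the weights, so to obtain them we set all weights to 1. Finally, Appendix B.2 shows that the periodic parts have at most one run per window plus two per item. This gives $r(S)=O(\rho+n^\varepsilon)$, and the converse bound was shown above. ∎

### 6.3 Changing the rule

The second stage works in *rounds*. A round starts with the table of a suffix $S$. It sets $b$ to the maximum of its previous value and $\rho+\lceil n^\varepsilon\rceil$, with $\rho$ as in Lemma 12. By Lemma 2,
$$b=\Theta(r(S)+n^\varepsilon).$$
The round then reads the next block $B$ of $b\tau$ symbols, or all that remain.

A *break* of $S$ is a position with an aperiodic window whose row starts a BWT run. The round chooses an order whose rule $A'$ satisfies four conditions.

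- **(R1)** $B$ contains $O(b)$ anchors.
- **(R2)** The short phrases of the current items, one per item, contain $O(b)$ anchors in total.
- **(R3)** The ranges $[y,y+2\tau)$, over all breaks $y$ of $S$, contain $O(b)$ anchors in total, counted with multiplicity.
- **(R4)** $S$ contains $O(n/\tau)$ anchors.

Each condition holds in expectation by Lemma 5(b). Contexts starting with $\#$ add only $O(1)$ anchors per range.

Each count is a weight function on contexts. To compute it, we count the relevant strings of length $O(\tau)$ in an array and then expand each distinct string once. For (R1), these strings are taken at every $\tau$-th position. For (R4), we keep the counts from earlier blocks. For (R3), we use the upper bound obtained by treating the first row of every run of every $D_v$ as a break; the first $4\tau$ symbols of $v$ determine its range. Lemma 6, applied to the list of all contexts, thus finds $A'$ in $O(b)$ time.

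**Lemma 13.** *Let $A$ be the rule of the previous round. From the $A$-table of $S$, the tables for $A^+=A\cup A'$ and for $A'$ can be computed in $O(b)$ time and space.*

*Proof.* **Adding anchors.** Scan the items of the $A$-table. For an item with phrase $S[i..j-1]$, enumerate the $A^+$-anchors $x\in(i,j]$. Append the new record of $x$, with the weight of the item, to a list for the $A$-class of $x$. By (K), concatenating the lists in lexicographic order and merging equal neighbors gives the $A^+$-table. By (R2), this takes $O(b)$ time.

**Removing anchors.** Every $A^+$-anchor has an $A'$-class, which is a prefix of its head. So the $A^+$-table splits into segments, one for each such class $v$. Let $H_v$ list, over the members $x$ of $v$ in suffix order, the strings $S[i'..x-1]$, where $i'$ is the last $A'$-anchor before $x$.

We compute the run-length encoded lists $H_v$ by decreasing $|v|$. Scan the segment of $v$, and consider an item with phrase $U$ and weight $w$.

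- If $U$ starts at an $A'$-anchor, append $w$ copies of $U$.
- Otherwise $Uv$ is a longer $A'$-class. Its members correspond, in order, to the members of $v$ with phrase $U$. Take the next $w$ entries of $H_{Uv}$, extend each by $U$, and append them.

The lists with $|v|=4\tau$, combined with the heads, form the $A'$-table. They have $O(b)$ runs by Lemma 10(b). The total cost is therefore $O(b+\Phi(S))$, where $\Phi(S)$ is the number of runs in the lists with $|v|>4\tau$. Members of these classes are $A$-anchors that lie strictly inside short $A'$-phrases.

**Bounding $\Phi(S)$.** Write $S=B_0S_0$, where $B_0$ is the previous block. In the first round take $S_0=S=\#$, for which the bound is trivial.

Consider two adjacent members of one such class of $S_0$ whose entries differ, and let $x$ be the one in the later row. Extend both to the left until their preceding symbols differ, and let $y$ be the position reached from $x$. There is no $A'$-anchor in $[y,x)$, since otherwise the entries would be equal. Hence $y$ is a break of $S_0$ and $x\in[y,y+2\tau)$. As $x$ is an $A$-anchor, condition (R3) of the previous round gives $\Phi(S_0)=O(b)$.

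Passing from $S_0$ to $S$ inserts at most one entry per $A$-anchor of $B_0$, and there are $O(b)$ of these by (R1) of the previous round. It also changes fewer than $2\tau$ entries near the start of $S_0$. Each insertion or change adds at most two runs, so $\Phi(S)=O(b)$. ∎

### 6.4 Prepending a block

Let $P$ be the parse of $S$ under the new rule, with BWT $L$. The parse of $BS$ is $K_1\cdots K_mP$, where $m=O(b)$ by (R1). We compute the new keys in $O(b)$ time by table lookups on $B$ and the first $O(\tau)$ symbols of $S$. For this we also keep the position and head of the first anchor of $S$.

For a large alphabet, this subsection is applied with the trivial parse. Every position is an anchor, its key is its symbol, and heads are empty. We take $\rho=r(S)$ in the definition of $b$, and Sections 6.1–6.3 are not needed.

Put $Y_t=K_t\cdots K_mP$ for $1\le t\le m+1$, and let $g_t$ be the number of suffixes of $P$ smaller than $Y_t$. We know $g_{m+1}$, and $g_t=\mathrm{step}(K_t,g_{t+1})$. Cut the new keys from the right into *chunks* of length $\ell=\lambda^{O(1)}$, of which the leftmost may be shorter.

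**Lemma 14.** *Given one starting value for each chunk, the step recurrence can be run through all chunks in $O(b)$ total time. Given $g_t$ at all chunk boundaries, the RLBWT of $Y_1$ can be computed in $O(b)$ time. Both use $O(b)$ words.*

*Proof.* A step is a predecessor search among the pairs (symbol, first row) of the runs, followed by an addition. Sort these pairs and divide them into groups of $\ell$. Build a fusion tree on each group. Insertions and predecessor queries on $\lambda^{O(1)}$ keys take $O(1)$ time in linear space [21].

Advance all chunks by one key at a time. Each time, radix sort the $O(b/\ell)$ queries, merge them with the group minima, and finish in the fusion trees. This takes $O(b/\ell+n^{\varepsilon/2})=O(b/\ell)$ time, and proves the first claim. With the correct starting values, it gives every $g_t$.

Define $Z_t=(2g_t,K_t)$ for $t\le m$, and $Z_{m+1}=(2g_{m+1}+1,0)$. If $Z_t<Z_u$, then $Y_t\prec Y_u$. If $Z_t=Z_u$ with $t\ne u$, then $t,u\le m$ and $K_t=K_u$. Thus sorting the suffixes of $Z$ sorts the $Y_t$. After radix sorting the symbols, this takes linear time [13].

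If $m\ge1$, replace the end marker of $L$ by $K_m$. Then, for the $Y_t$ with $t\le m$ in sorted order, insert $K_{t-1}$ after old row $g_t$, using the end marker for $t=1$. This is a single merge. ∎

It remains to find $g_t$ at the chunk boundaries. Since $b$ never decreases, all rounds of Case 1 below precede all rounds of Case 2.

**Case 1: $b<n/\lambda^7$.** Take $\ell=\lambda$. Build a move structure for LF, and give equal chunks equal names by radix sorting. Both take $O(b)$ time. Process the chunks from right to left. For a chunk $X$ with incoming value $g$, do the first of the following that applies.

1. If $|X|$ LF steps from row $g$ spell $X$ backward, return $\mathrm{LF}^{|X|}(g)$. If they do so from row $g+1$, return $\mathrm{LF}^{|X|}(g+1)-1$.
2. If the pair $(g,X)$ was recorded earlier in this round, return its result from a balanced search tree.
3. Evaluate every step by binary search and record the result. We call this a *miss*.

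The first option is correct by the definition of $\mathrm{step}$. A chunk costs $O(\ell)$ time, or $O(\lambda^2)$ time if it is a miss.

**Lemma 15.** *There are $O(\lambda)$ misses per round, plus $O(n/\lambda^3)$ further misses over all rounds of Case 1.*

*Proof.* Let $S^*$ be the suffix reached after the last round of Case 1. By Lemma 2, $r(S^*)=O(b\tau)=O(n/\lambda^6)$. Put $G=\lambda^3$. Call a position *calm* if all rows of $S^*$ within distance $G$ of its row have the same BWT symbol and the same head. The number of positions that are not calm is $O(G(r(S^*)+n^\varepsilon))=O(n/\lambda^3)$.

Ignore the first and last chunk of each round. Assign to every other chunk $X$ the range $(i,j]$, where $i$ is its first anchor and $j$ is the anchor following it. These ranges lie inside their blocks and are disjoint. So all but $O(n/\lambda^3)$ of them consist of calm positions.

Consider such a chunk, and any position $j'$ whose row in $S^*$ is within $G$ of the row of $j$. LF preserves their distance throughout the range. Hence $j'$ has the same head as $j$ and is preceded by the same $j-i$ symbols. Under the rule of this round, $j'$ is therefore an anchor preceded by the keys $X$ in the parse of $S^*$.

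Divide the rows of $S^*$ into groups of $G$ consecutive rows. Let $S$ be the suffix at the start of the chunk's round.

- Suppose the group of $j$ contains no suffix of $S$. All such chunks of this round in this group have the same $X$ and the same $g$, so they cause at most one miss. In later rounds the group contains an old suffix. This accounts for $O(n/G)$ misses overall.
- Otherwise, choose a side of $j$ on which the group contains a suffix of $S$, and let $j'$ be the nearest one on that side. It is an anchor, and its row in $P$ is $g$ or $g+1$. Option 1 succeeds unless $j'$ is among the first $\ell$ anchors of $S$. Since $j'$ and the side determine $(g,X)$, this exception causes at most $2\ell$ misses in the round. ∎

**Case 2: $b\ge n/\lambda^7$.** Take $\Lambda=\lambda^9$ and $\ell=\lambda^{11}$. For $p=s$, for $p=n$, and for every multiple $p$ of $\Lambda$ in $[s,n]$, sample the first anchor at or after $p$. Store its position in $T$ and its row in $P$, searchable by either.

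**Lemma 16.** *In Case 2, the samples can be maintained and the values at the chunk boundaries computed in $O(b)$ time and space per round, plus $O(N)$ time once.*

*Proof.* Every anchor has a sample within $\Lambda$ anchors on each side, and keys determine phrase lengths. By walking LF with binary searches, we can convert between the row and the position of any anchor in $O(\Lambda\lambda)$ time.

Run Lemma 14 with all starting values 0, and again with all starting values $|P|$. This gives, for each chunk $X$, the interval $(lo,hi]$ of rows starting with $X$. For a row $q$ in this interval, let $\psi(q)$ be the row obtained by deleting the prefix $X$. Two conversions compute $\psi(q)$, and $\psi$ is increasing. The chunk maps an incoming value $g$ to
$$lo+|\{q\in(lo,hi]:\psi(q)\le g\}|.$$
Binary search finds this in $O(\Lambda\lambda^2)=O(\ell)$ time. All chunks together take $O(b)$ time.

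In the first round of Case 2, we obtain the samples by walking through $P$ with a move structure. This takes $O(N)$ time by (R4), or by $n=O(N)$ for a large alphabet. The merge in Lemma 14 updates their rows and supplies the new samples.

It remains to handle a change from $A$ to $A'$. The rank of an anchor among the anchors with the same head does not depend on the rule. So its row can be translated between tables that contain it. The first $A$-anchor and the first $A'$-anchor at or after $p$ coincide if $W_p$ is periodic. Otherwise both lie in $[p,p+2\tau)$. Thus $O(\tau)$ steps of LF or its inverse in the $A^+$-parse lead from one to the other. The total time is $O(\tau\lambda\cdot n/\Lambda)=O(b)$. ∎

## 7 R-scan algorithm

**Algorithm 1** (r-scan).

1. Run the first stage of Section 5.2. If it consumes $T$, return its result.
2. Otherwise, use Lemma 7 with LF to stream the consumed suffix again, from right to left, followed by the unread input.
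3. Start with the table of $S=\#$ under any rule. While the stream has symbols left, perform a round:
   1. Compute $b$ and read the block $B$.
   2. Choose a rule satisfying (R1)–(R4) and convert the table (Lemma 13).
   3. Prepend the keys of $B$ (Lemmas 10 and 14–16).
4. Convert the final table into the RLBWT of $T$ (Lemma 12).

For a large alphabet, the table is replaced by the RLBWT itself, and the rule changes and line 4 are omitted. Line 2 decodes the stored RLBWT, so every input word is read once. Correctness follows from the cited lemmas.

### 7.1 Space and time complexities

**Theorem 17.** *R-scan uses $O(r)$ words of working space.*

*Proof.* Lemma 9 covers line 1. If line 2 is reached, then $r>n^\varepsilon-2$ by Lemmas 2 and 9. The decoder and all lookup tables take $O(n^\varepsilon)$ words. A round takes $O(b)$ words, including its block, and $b=O(r(S)+n^\varepsilon)=O(r)$. Lemma 12 covers line 4. ∎

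**Theorem 18.** *R-scan runs in $O(n/\log_\sigma n+r)$ time.*

*Proof.* Lines 1 and 2 take $O(N)$ time by Lemmas 9 and 7.

Apart from misses and the initial sampling, a round takes $O(b)$ time. Every round but the last consumes $b\tau$ symbols, and the last has $b=O(r)$. These costs sum to $O(n/\tau+r)$.

By Lemma 15, misses cost $O(\lambda^3)=O(b)$ per round, plus $O(n/\lambda)$ overall. The initial sampling costs $O(N)$, and line 4 costs $O(r+n/\lambda)$. The total is $O(N+r)$. ∎

Theorems 17 and 18 together prove Theorem 1.

## 8 Conclusion

The RLBWT of any string over a polynomial integer alphabet can be built deterministically, in one pass, within the time needed to read the input and write the output, and in $O(r)$ words. The result is theoretical: the constants are large, and we have not implemented the algorithm. It remains open whether the same time is possible in $O(r\log(n\sigma/r))$ bits, the size of a compactly encoded RLBWT.

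## References

1. I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. *Trans. AMS*, 2006.
2. D. Belazzougui, F. Cunial, J. Kärkkäinen, V. Mäkinen. Linear-time string indexing and analysis in small space. *ACM Trans. Algorithms*, 2020.
3. C. Boucher, T. Gagie, A. Kuhnle, B. Langmead, G. Manzini, T. Mun. Prefix-free parsing for building big BWTs. *Algorithms Mol. Biol.*, 2019.
4. N. K. Brown, A. Sanaullah, S. Zhang, B. Langmead. Optimal-time move structure construction. arXiv:2603.22147, 2026.
5. M. Burrows, D. J. Wheeler. A block-sorting lossless data compression algorithm. DEC technical report, 1994.
6. E. D. Demaine, D. Harmon, J. Iacono, M. Pătraşcu. Dynamic optimality—almost. *SIAM J. Comput.*, 2007.
7. D. Díaz-Domínguez, G. Navarro. Efficient construction of the BWT for repetitive text using string compression. arXiv:2204.05969, 2022.
8. D. Eppstein. The complexity of iterated reversible computation. arXiv:2112.11607, 2021.
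9. J. Erickson, A. Nayyeri. Tracing compressed curves in triangulated surfaces. *Discrete Comput. Geom.*, 2013.
10. P. Ferragina, T. Gagie, G. Manzini. Lightweight data indexing and compression in external memory. *Algorithmica*, 2012.
11. W.-K. Hon, T.-W. Lam, K. Sadakane, W.-K. Sung, S.-M. Yiu. A space and time efficient algorithm for constructing compressed suffix arrays. *Algorithmica*, 2007.
12. T. I, D. Köppl. Monotone enumeration of minimal unique substrings in compressed space. arXiv:2612.07135, 2026.
13. J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM*, 2006.
14. D. Kempa. Optimal construction of compressed indexes for highly repetitive texts. *SODA*, 2019.
15. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.
16. D. Kempa, T. Kociumaka. Resolution of the Burrows–Wheeler transform conjecture. *FOCS*, 2020.
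17. J. I. Munro, G. Navarro, Y. Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. *SODA*, 2017.
18. T. Nishimoto, S. Kanda, Y. Tabei. An optimal-time RLBWT construction in BWT-runs bounded space. *ICALP*, 2022.
19. T. Nishimoto, Y. Tabei. Optimal-time queries on BWT-runs compressed indexes. *ICALP*, 2021.
20. T. Ohno, K. Sakai, Y. Takabatake, T. I, H. Sakamoto. A faster implementation of online RLBWT and its application to LZ77 parsing. *J. Discrete Algorithms*, 2018.
21. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. *FOCS*, 2014.
22. A. Policriti, N. Prezza. LZ77 computation based on the run-length encoded BWT. *Algorithmica*, 2018.
23. G. Rauzy. Échanges d'intervalles et transformations induites. *Acta Arith.*, 1979.
24. A. Zorich. Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents. *Ann. Inst. Fourier*, 1996.

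## A Proof of Lemma 4

Split the pieces at the ends of $J$. Give each piece a *value* consisting of a duration, initially 1, and a number of visits to $J$, initially 0 or 1.

**Shortening the domain.** Let $A$ be the last piece, and let $B$ be the piece with the last image. If $A=B$, the map is the identity on this piece, and we delete it. Otherwise, remove the last $\min(|A|,|B|)$ points and pass to the first-return map.

- If $|A|>|B|$, then $A$ shrinks by $|B|$. The image of $B$ moves directly after that of $A$, and the value of $A$ is added to that of $B$.
- If $|A|<|B|$, then $B$ shrinks by $|A|$. The piece $A$ moves directly after $B$, and the value of $B$ is added to that of $A$.
- If $|A|=|B|$, then $A$ is deleted. The piece $B$ takes over its image and adds its value.

In the first two cases, call the longer piece the *winner*. A *level* is one deletion or a maximal sequence of steps with the same winner.

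Within a level, the losers cycle through a fixed list. A full cycle restores both orders, shortens the winner by the losers' total length, and adds the winner's value to each loser. One division gives the number of full cycles, so a level takes $O(\rho)$ time.

**Number of levels.** We use a product argument in the style of [9]. Consider $t$ consecutive levels without a deletion, in which the winner of level $i$ shrinks from $a_i$ to $a_i'$. Each new winner first beats the previous one. Hence
$$a_i\ge a_i'+a_{i-1}'\ge2\sqrt{a_i'a_{i-1}'},\qquad\text{so}\qquad\prod_{i=2}^t\frac{a_i}{a_i'}\ge\frac{2^{t-1}}{\sqrt n}.$$
The product of all piece lengths stays between 1 and $n^{O(\rho)}$, so $t=O(\rho\lambda)$. There are $O(\rho)$ deletions, and therefore $O(\rho^2\lambda)$ levels before the domain is empty.

**Following the orbit.** Let $\pi_i$ be the map after $i$ levels, with domain $M_i$. We recompute it from scratch whenever it is needed, which takes $O(\rho)$ words.

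Call consecutive steps from a single piece a *burst*. One division executes a burst, stopping if it enters $M_{i+1}$ or if the next step would exceed the remaining duration.

A visit of a $\pi_i$-orbit to $M_i\setminus M_{i+1}$ consists of $O(1)$ bursts. If $A$ wins or a piece is deleted, the removed points lie in one piece. If $B$ wins, they lie in its image, so every point of the visit except the last lies in $B$.

Start at $x$ with remaining duration $k$. For $i=0,1,\dots$, apply $\pi_i$ until the point lies in $M_{i+1}$. Stop this ascent when the next step no longer fits in the remaining duration. Then decrease $i$ down to 0, each time applying $\pi_i$ for as long as its steps fit. These steps form a proper prefix of one step of $\pi_{i+1}$, so they also take $O(1)$ bursts.

At the end the remaining duration is zero. The point is $\pi^k(x)$, and the accumulated values give the number of visits to $J$. ∎

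## B Details for Section 6.2

Both parts use packed counters. Let $h=\lceil\sqrt\lambda\rceil$. A *bank* holds $h+1$ counters. Each counter is the sum of an ordinary word and an $(h+2)$-bit field. The fields are packed into $O(1)$ words and kept below $2^h$.

To add $w<2^h$ to a range of counters, add it to their fields with one multiplication. If a mask test shows that a field has reached $2^h$, move all fields of the bank into the ordinary words in $O(h)$ time. A larger $w$ is added directly to the ordinary words, also in $O(h)$ time.

Each such slow operation moves at least $2^h$ units. Range additions of total weight $W$ therefore cost $O(1)$ each, plus $O(h^2W/2^h)=O(W/\lambda^2)$ overall.

### B.1 Proof of Lemma 11

First suppose that the height is at most $h$. Tabulate lowest common ancestors and the child leading from each node to each descendant. These tables are small.

Every internal node has a *current child*, initially arbitrary. This partitions the forest into paths ending in leaves. At the top of each path, store its leaf and a bank with one field per depth. The ordinary words are stored at the nodes. The counter of a node is the total weight processed below it.

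To process a leaf $u$ of weight $w$, consider the path starting at its root. While this path ends at a leaf $u'\ne u$, do the following at $v=\mathrm{lca}(u,u')$.

1. Close the current run of $D_v$. Its length is the growth of the counter of $v$ since the previous closing. Omit it if it is empty.
2. Make the child leading to $u$ current. This exchanges the part of the root path below $v$ with the path starting at that child, using $O(1)$ mask operations.

Finally, add $w$ along the root path. Every iteration starts a nonempty run of some $D_v$, so there are at most $\rho$ iterations. After the last leaf, close all open runs.

For height up to $\lambda\le h^2$, keep only the leaves and the nodes whose depths are multiples of $h$. Apply the procedure to this contracted forest, obtaining a string $D'_v$ for each kept internal node.

Suppose consecutive entries of $D'_v$ are different nodes $a$ and $a'$. The corresponding leaves are also consecutive among the leaves of the sequence below $\mathrm{lca}(a,a')$, so they create a run boundary in $D_{\mathrm{lca}(a,a')}$. Different changes give different boundaries. The strings $D'_v$ thus have $O(\rho+n^\varepsilon)$ runs in total.

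Now use the runs of $D'_v$ as the weighted input for the subtree between $v$ and the next kept nodes. These subtrees have height at most $h$, and their inputs have total weight at most $hW$. The total time is $O(m+\rho+n^\varepsilon+W/\lambda)$. ∎

### B.2 Rows with periodic windows

Let $Q$ be a periodic window with smallest period $p$. A position $x$ with $W_x=Q$ lies in $(i,j]$ for a periodic phrase $S[i..j-1]$. Call $j-x$ its *distance*, and give it the type of the phrase.

By the comparison in the proof of Lemma 10(a), the rows starting with $Q$ consist of the falling positions by increasing distance, followed by the rising positions by decreasing distance. Ties are ordered as the anchors $j$.

The BWT symbol is $Q[p]$ unless $x=i+1$. An item of weight $w$ contributes $w$ such exceptional rows. They are consecutive and carry the first symbol of its phrase. It suffices to locate these blocks and to count the rows of each $Q$. We then radix sort the blocks and fill the gaps with $Q[p]$.

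Consider a falling item, and put $V=W_j$, $D=j-i-1$, and $Q=W_{i+1}$. Among the rows starting with $Q$, its block is preceded by $\alpha+\beta$ rows, where

- $\alpha$ counts the falling positions with window $Q$ and distance less than $D$;
- $\beta$ is the total weight of earlier falling items with the same $V$ and with $D'\ge D$.

For a rising item, the same quantities, taken over rising positions and later items, count the rows after its block.

**Computing $\alpha$.** Phrases are disjoint, so $D$ takes only $O(\sqrt n)$ distinct values. Fix $Q$, a periodic window $V'$, and a type. Let $w(D')$ be the total weight of the items with window $V'$, this type, and value $D'$.

The distances at which $Q$ occurs in the periodic left extension of $V'$ form an arithmetic progression, possibly empty. So the number $\nu(d)$ of these distances below $d$ takes $O(1)$ time to compute. The contribution of $V'$ to $\alpha$ is
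$$\sum_{D'}w(D')\,\nu(\min(D,D'+1)).$$
One sweep with two running sums evaluates this for all occurring values of $D$. It also evaluates it for $D=\infty$, which gives the row counts. We retain the results only for $D=\infty$ and for triples $(Q,D,\text{type})$ that belong to an item. All sweeps together take $O(n^{1/2+\varepsilon})=O(n/\lambda)$ time.

**Computing $\beta$.** For each $V$ and type, scan the items in table order, or in reverse order for the rising type. We maintain the total weight inserted with values at least a given threshold.

Values below $h^4$ are the leaves of an $h$-ary tree of depth 4. Each leaf stores its own weight. Each internal node has a bank whose $c$-th counter is the weight below its children after the $c$-th. An insertion makes four range additions, and a query reads five counters and the total weight of the values at least $h^4$.

At most $n/\lambda^2$ items have $D\ge h^4$. We keep them in balanced trees with subtree sums, at $O(\lambda)$ time per operation.

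By Lemma 10(b), the whole computation takes $O(r(S)+n/\lambda)$ time and $O(r(S)+n^\varepsilon)$ words. ∎
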